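\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conf}{Conf}

\title{Envy-free convex partitions beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A38, 55M20, 55R80, 55S91, 91B32}
\keywords{Envy-free divisions, convex partitions, Borsuk--Ulam theorem, configuration spaces, higher obstructions}

\begin{document}

\begin{abstract}
We find all $n$ and $d\ge 2$ for which a convex body in $\R^d$ can always be divided without envy among $n$ players, in convex pieces of equal volume. Besides the prime powers, the possible $n$ are the doubled prime powers when $d\ge 4$, and the numbers $2p$ with a prime $p\equiv 5,7\pmod 8$ when $d=3$. The last condition comes from a secondary obstruction that turns out to be a Legendre symbol.

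We also find all representations of compact Lie groups that satisfy a Borsuk--Ulam theorem on highly connected free spaces. For the permutation group on $n=2p^k$ letters, $p$ odd, we prove that the required connectivity is exactly $2n-5$. This confirms a conjecture and answers a question of Sergey Avvakumov and Sergey Kudrya.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ players share a convex body $K\subset\R^d$, $d\ge 2$, and have agreed to cut it into $n$ convex pieces of equal volume. Shown such a partition, each player points at one or several favorite pieces. The reasons for the choice may involve the whole partition. We only ask that the choice ignore the numbering of the pieces and survive passing to a limit. A partition is \emph{envy-free} if every player can be given a favorite piece. For which $n$ and $d$ is such a partition guaranteed?

When $n$ is a prime power, it is guaranteed in every dimension. This follows by combining Gale's averaging of preferences \cite{gale} with the Borsuk--Ulam theorem for configuration spaces of \cite{ahk,bz}; see \cite{avku}, and \cite{sy} for related results. For other $n$ the primary obstruction vanishes, as in the work of \"Ozaydin \cite{oz}, and the problem depends on the higher obstructions.

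Avvakumov and Karasev \cite{ak}, studying envy-free divisions of a segment, found that an equivariant map of degree zero removes all the obstructions at once. They built such a map for odd $n$ other than prime powers. Avvakumov and Kudrya \cite{avku} did so for every $n$ that is neither a prime power nor twice a prime power. For $n=2p^k$ they showed that no map of degree zero exists, and they left the convex partition problem open. We complete its solution:

\textit{An envy-free partition is guaranteed if and only if $n$ is a prime power, or $d\ge 4$ and $n$ is twice a prime power, or $d=3$ and $n=2p$ for a prime $p\equiv 5,7\pmod 8$ (Theorem~\ref{theorem:main}).}

Thus a three-dimensional cake can always be shared among $10$ or $14$ players, but not always among $6$, $18$, or $22$. In the plane all five numbers admit counterexamples, and in $\R^4$ none of them does.

Avvakumov and Kudrya also conjectured that for $n=2p^k$, $p$ odd, a Borsuk--Ulam theorem holds on every sufficiently connected space, and they asked for the least connectivity. \textit{The conjecture is true, and the least connectivity is $2n-5$ (Theorem~\ref{theorem:threshold}).}

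One may then ask what other theorems of this kind exist outside the prime power setting. \textit{A representation of a finite group satisfies a Borsuk--Ulam theorem on highly connected free spaces if and only if the fixed subspace of some Sylow subgroup is zero or is a line reversed by an element of the group. For a compact Lie group the same test applies to the Weyl group (Theorem~\ref{theorem:criterion}).} For finite groups the new case here is that of a line. The case of a zero subspace is known from Bartsch's work \cite{bartsch}, and the case of subspaces of dimension at least two from Crabb's \cite{crabb}.

In Section~\ref{section:reduction} we state the main theorems precisely and recall the reduction to equivariant maps. Section~\ref{section:criterion} treats general representations. In Section~\ref{section:positive} we show that an equivariant map yields a square root of a Pontryagin class, and we deduce the positive results for $d\ge4$ and for highly connected spaces. In Section~\ref{section:three} we go from square roots back to maps and settle dimension three.

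\section{From partitions to equivariant maps}
\label{section:reduction}

Let $\mathcal P$ be the space of ordered partitions of $K$ into $n\ge2$ convex bodies of equal volume, with the Hausdorff metric. The permutation group $\Sym_n$ acts on it. A \emph{system of preferences} consists of closed sets $A_{ij}\subseteq\mathcal P$, $1\le i,j\le n$, such that $\bigcup_i A_{ij}=\mathcal P$ for each $j$ and $\sigma A_{ij}=A_{\sigma(i)j}$ for each $\sigma\in\Sym_n$. The set $A_{ij}$ is where player $j$ likes piece $i$. A partition is envy-free if it lies in $\bigcap_i A_{i\sigma(i)}$ for some $\sigma$.

\begin{theorem}
\label{theorem:main}
Let $K\subset\R^d$ be a convex body, $d\ge2$. Every system of preferences of $n$ players has an envy-free partition if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n$ is a prime power;
\item[(b)] $d\ge4$ and $n$ is twice a prime power;
\item[(c)] $d=3$ and $n=2p$, where $p$ is a prime congruent to $5$ or $7$ modulo $8$.
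\end{itemize}
\end{theorem}

For a finite set $A$, let $W_A\subset\R^A$ consist of the vectors with zero sum of coordinates. Put $W_n=W_{\{1,\dots,n\}}$. The unit sphere of a representation $V$ is denoted by $S(V)$, and its one-point compactification by $S^V$.

\begin{theorem}
\label{theorem:threshold}
Let $n=2p^k$, where $p$ is an odd prime and $k\ge1$. No $(2n-5)$-connected $\Sym_n$-space has an equivariant map to $S(W_n)$. Every finite free $\Sym_n$-complex of dimension at most $2n-5$ has such a map.
\end{theorem}

Both bounds are sharp, since the $N$-fold join $G^{*N}$ of a finite group $G$ is free, $(N-1)$-dimensional, and $(N-2)$-connected.

Let $\Conf_n(\R^d)$ be the space of ordered $n$-tuples of distinct points in $\R^d$. It has an equivariant deformation retraction onto a finite free complex of dimension $(d-1)(n-1)$, see \cite{bz}. Taking centroids of the pieces gives an equivariant map $\mathcal P\to\Conf_n(\R^d)$. Weighted Voronoi partitions give an equivariant map in the opposite direction \cite{ahk,bz}. The following reduction is contained in \cite[Section~2]{avku}.

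\begin{lemma}
\label{lemma:reduction}
Some system of preferences has no envy-free partition if and only if there is an equivariant map $\Conf_n(\R^d)\to S(W_n)$.
\end{lemma}

\begin{proof}
Such a map gives an equivariant $f:\mathcal P\to S(W_n)$. Let every player like the pieces $i$ for which $f_i$ is largest. At an envy-free partition all coordinates of $f$ would be equal, which is impossible on $S(W_n)$.

Conversely, take preferences with no envy-free partition and pull them back to the compact model of $\Conf_n(\R^d)$, equipped with an invariant metric. Put
\[
g_{ij}=\max\{0,\varepsilon-\dist(\cdot,A_{ij})\},\qquad
f_{ij}=\frac{g_{ij}}{g_{1j}+\dots+g_{nj}},\qquad
h_i=\sum_j f_{ij}-1.
\]
By compactness, for small $\varepsilon$ there is no point and no permutation $\sigma$ with all $g_{i\sigma(i)}$ positive. At a zero of $h=(h_1,\dots,h_n)$ the matrix $(f_{ij})$ would be doubly stochastic, and the Birkhoff--von Neumann theorem would provide such a $\sigma$. So $h/|h|$ is an equivariant map to $S(W_n)$.
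\end{proof}

\section{Which representations satisfy a Borsuk--Ulam theorem}
\label{section:criterion}

\subsection{The criterion}

Let $G$ be a compact Lie group with a maximal torus $T$, and let $V\ne0$ be a finite-dimensional orthogonal representation. The Weyl group $\Gamma=N_G(T)/T$ acts on the fixed subspace $V^T$. When $G$ is finite, we have $\Gamma=G$ and $V^T=V$. Call a prime $p$ \emph{obstructing} if the subspace of $V^T$ fixed by a Sylow $p$-subgroup of $\Gamma$ is either zero, or is a line $\R x$ with $-x\in\Gamma x$.

\begin{theorem}
\label{theorem:criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] no prime is obstructing;
\item[(b)] there is an equivariant map $S(V)\to S(V)$ of degree zero;
\item[(c)] every compact Hausdorff space with a free action of $G$ maps equivariantly to $S(V)$.
\end{itemize}
\end{theorem}

Degrees are taken in reduced homology, so they make sense for $S^0$.

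\begin{example}
\label{example:sym}
Take $G=\Sym_n$ and $V=W_n$. A Sylow $p$-subgroup has as many orbits of size $p^i$ on $\{1,\dots,n\}$ as the $i$th digit of $n$ in base $p$. Its fixed subspace is zero when there is one orbit and a line when there are two. The line is reversed by a permutation exactly when the two orbits have equal size. Hence $p$ is obstructing if and only if $n=p^k$ or $n=2p^k$.
\end{example}

\subsection{Changing the degree}

We modify a map near one orbit. This device is taken from \cite{mp,ak,avku}.

\begin{lemma}
\label{lemma:pinch}
Let $f$ be an equivariant self-map of $S(V)$, and let $x\in S(V^T)$ have stabilizer $H$. Let $\psi$ be a self-map of $S(V^H)$ with $\psi(-x)=f(x)$. Then there is an equivariant self-map of $S(V)$ of degree $\deg f+|\Gamma x|\deg\psi$.
\end{lemma}

\begin{proof}
Let $N\subseteq V$ be the orthogonal complement of the tangent space to $Gx$ at $x$. Since $T\subseteq H$, that tangent space has no nonzero $T$-fixed vectors, so $V^H\subseteq V^T\subseteq N$. The join of $\psi$ with an identity map is an $H$-equivariant self-map $\widetilde\psi$ of $S(N)$.

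A small round disk $D\subset S(N)$ centered at $x$ is a slice for the action. After an equivariant homotopy we may assume $f(gy)=gf(x)$ for $y\in D$. Let $\kappa:D\to S(N)$ stretch the geodesics from $x$ so that $\partial D$ goes to $-x$. Redefine $f$ on $GD$ by $gy\mapsto g\widetilde\psi(\kappa(y))$. The new map is continuous and equivariant.

The degree of an equivariant self-map equals its degree on $S(V^T)$. Indeed, Smith theory for the $\ell$-torsion subgroup of $T$ shows that the two degrees are congruent modulo every large prime $\ell$. The $T$-fixed part of $GD$ consists of $|\Gamma x|$ translates of $D^T$, and each of them adds $\deg\psi$ to the degree.
\end{proof}

If $\dim V^H\ge2$, then $\psi$ may have any degree. If $f$ is the identity, we may always take for $\psi$ the reflection that sends $-x$ to $x$.

Only finitely many closed subgroups contain $T$. Therefore, for any subspace $U\subseteq V^T$, the stabilizer of a generic point of $U$ fixes all of $U$.

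\begin{lemma}
\label{lemma:divisible}
If $p$ is not obstructing, then some equivariant self-map of $S(V)$ has degree divisible by $p$.
\end{lemma}

\begin{proof}
Let $U\subseteq V^T$ be the fixed subspace of a Sylow $p$-subgroup of $\Gamma$, and let $x\in S(U)$ be generic. We apply Lemma~\ref{lemma:pinch} to the identity. If $\dim U\ge2$, we can add any multiple of $|\Gamma x|$, which is prime to $p$. If $\dim U=1$, then $x$ is the only point of $\Gamma x$ fixed by the Sylow subgroup. Hence $|\Gamma x|\equiv1\pmod p$, and the reflection gives degree $1-|\Gamma x|\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem~\ref{theorem:criterion}]
Assume (a). If $\dim V^T=1$, then $\Gamma$ acts trivially on $V^T$, and the reflection gives degree $1-1=0$. Otherwise take a generic $x\in S(V^T)$. Composing maps from Lemma~\ref{lemma:divisible}, we get a degree divisible by $|\Gamma x|$. Lemma~\ref{lemma:pinch} then changes it to zero.

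The second implication is the join argument recorded in \cite[Section~5]{ak}. A null-homotopy $h_t$ of an equivariant self-map defines an equivariant map $G*S(V)\to S(V)$ by $(g,t,y)\mapsto gh_t(g^{-1}y)$. Iterating, we map every $G^{*N}$ to $S(V)$. A compact free $G$-space is a locally trivial principal bundle by Gleason's theorem, so it maps to some $G^{*N}$.
\end{proof}

\subsection{Obstructing primes do obstruct}

Write $\{X,Y\}^P$ for the group of stable $P$-equivariant maps. We use Carlsson's solution of the Segal conjecture \cite{carlsson,ahjm} in the following form. If $P$ is a $p$-subgroup of a finite group $G$ and $Y$ is a finite $P$-complex, then the natural map
\begin{equation}
\label{equation:segal}
\{S^0,Y_+\}^P\otimes\Z_p\longrightarrow\varprojlim_N\left(\{G^{*N}_+,Y_+\}^P\otimes\Z_p\right)
\end{equation}
is an isomorphism. Here $\Z_p$ denotes the $p$-adic integers. The use of this theorem for Borsuk--Ulam problems goes back to \cite{bartsch}.

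\begin{lemma}
\label{lemma:component}
Let $G$ be finite, and let a finite $G$-complex $Y$ receive equivariant maps from all $G^{*N}$. If $g\in G$ normalizes a $p$-subgroup $P$, then $Y^P$ has a connected component preserved by $g$.
\end{lemma}

\begin{proof}
Let $C_N$ be the set of $z\in\{G^{*N}_+,Y_+\}^P\otimes\Z_p$ satisfying
\[
\epsilon_*z=1,\qquad \Delta_*z=z\wedge z,\qquad gz=z.
\]
Here $\epsilon$ maps $Y$ to a point, $\Delta$ is the diagonal of $Y$, and $g$ acts by conjugation. The set $C_N$ is closed in a finitely generated $\Z_p$-module, so it is compact. It is nonempty, since it contains the class of any $G$-map.

Hence $\varprojlim C_N$ is nonempty. Applying \eqref{equation:segal} to $Y$, to $Y\times Y$, and to a point, we find an element of $\{S^0,Y_+\}^P\otimes\Z_p$ with the same three properties. Passing to $P$-fixed points turns it into a $g$-invariant element $\sum\lambda_c c$ of $H_0(Y^P;\Z_p)$, where $c$ runs over the components. It satisfies $\sum\lambda_c=1$ and $\lambda_c\lambda_{c'}=0$ for $c\ne c'$. So exactly one $\lambda_c$ is nonzero, and $g$ preserves this $c$.
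\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~\ref{theorem:criterion}]
Suppose that $p$ is obstructing. The group $H^2(\Gamma;T)$ is annihilated by $|\Gamma|$, so the extension $N_G(T)$ is induced from an extension of $\Gamma$ by the $|\Gamma|$-torsion of $T$. Thus some finite subgroup of $N_G(T)$ maps onto $\Gamma$. Enlarge it to a finite group $F$ by adding the $p^j$-torsion of $T$, with $j$ so large that this torsion subgroup has fixed subspace $V^T$.

A Sylow $p$-subgroup $P$ of $F$ contains this torsion subgroup and maps onto a Sylow subgroup of $\Gamma$. So either $V^P=0$, or $V^P=\R x$ and $gx=-x$ for some $g\in F$. In the second case $P$ and $gPg^{-1}$ are Sylow subgroups of the stabilizer $F_x$. Multiplying $g$ by an element of $F_x$, we may assume that $g$ normalizes $P$.

The space $S(V)^P$ is therefore empty or consists of two points exchanged by $g$. By Lemma~\ref{lemma:component}, some $F^{*N}$ has no $F$-map to $S(V)$. Then $G^{*N}\supseteq F^{*N}$ has no $G$-map to $S(V)$.
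\end{proof}

\section{A positive solution when $n$ is twice a prime power}
\label{section:positive}

From now on $p$ is an odd prime, $k\ge1$, and
\[
q=p^k,\qquad n=2q,\qquad m=q-1,\qquad G=\Sym_n,\qquad S=S(W_n).
\]
The sphere $S$ has dimension $2m$, and $4m=2n-4$.

\subsection{A square root of the Pontryagin class}

We use Borel cohomology with coefficients in $R=\Z_{(p)}$ or in $\Fp$. The symbols $R^-$ and $\Fp^-$ denote these coefficients twisted by the sign of a permutation. A product of two twisted classes is untwisted. Let
\[
a\in H^{m}(\Sym_q;R^-),\qquad \pi\in H^{4m}(G;R),\qquad \zeta\in H_G^{2m}(S;R^-)
\]
be the Euler class of $W_q$, the top Pontryagin class of $W_n$, and the Euler class of the tangent bundle of $S$. We keep the same letters for their pullbacks and their reductions modulo $p$.

The tangent bundle of $S$ plus a trivial line is $W_n$. The top Pontryagin class of a bundle of even rank is the square of its Euler class. Hence $\zeta^2=\pi$, and an equivariant map $X\to S$ gives a solution of
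\begin{equation}
\label{equation:root}
z^2=\pi,\qquad z\in H_G^{2m}(X;\Fp^-).
\end{equation}
For the subgroup $\Sym_q\times\Sym_q$ we have $W_n=\R\oplus W_q\oplus W_q$, so
\begin{equation}
\label{equation:restriction}
\pi|_{\Sym_q\times\Sym_q}=a^2\times a^2.
\end{equation}

We need three facts from F.~Cohen's computations \cite{cohen}.
\begin{itemize}
\item[(C1)] The map $H^i(\Z/p;\Fp)\to H^i_{\Z/p}(\Conf_p(\R^3);\Fp)$ is injective for $i\le2(p-1)$.
\item[(C2)] The map $H^*(\Sym_n;\Fp^-)\to H^*_{\Sym_n}(\Conf_n(\R^4);\Fp^-)$ is surjective.
\item[(C3)] The space $H^i_{\Sym_p}(\Conf_p(\R^3);\Fp^-)$ is zero for $i\ge p$ and has dimension $2$ for $i=p-1$.
\end{itemize}
To read off the last two, recall that $H_i(\Conf_n(\R^d)/\Sym_n;\Fp^-)$ is the part of $H_{i+n}(\Omega^dS^{d+1};\Fp)$ of weight $n$. For $d=4$ the Browder bracket $[x,x]$ of the fundamental class vanishes, and the homology injects into that of $\Omega^\infty\Sigma^\infty S^1$. For $d=3$ the part of weight $p$ has the basis $\beta Q^1x$, $Q^1x$, $x[x,x]^{(p-1)/2}$, in degrees $2p-2$, $2p-1$, $2p-1$.

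\subsection{No square root comes from the group}

\begin{lemma}
\label{lemma:no-root}
The class $a^2$ is nonzero in $H^{2m}_{\Sym_q}(\Conf_q(\R^3);\Fp)$. For every $z\in H^{2m}(G;\Fp^-)$, the class $z^2-\pi$ is nonzero in $H_G^{4m}(\Conf_n(\R^3);\Fp)$.
\end{lemma}

\begin{proof}
Let $e_i$ be the standard generator of $H_i(\Z/p;\Fp)$. Let $r$ be a power of $p$, and let $c$ be a homology class of $\Sym_r$ of even degree, with coefficients $\Fp$ or $\Fp^-$. Steenrod's construction gives a class $e_i\otimes c^{\otimes p}$ of the wreath product $\Sym_r^p\rtimes\Z/p$. Denote its image in the homology of $\Sym_{pr}$, with the same kind of coefficients, by $Q_ic$.

Starting with the generators $\theta_0$ and $\eta_0$ of $H_0(\Sym_1)$, define
\[
\theta_j=Q_{2(p-1)}\theta_{j-1}\in H_{2(p^j-1)}(\Sym_{p^j};\Fp),\qquad
\eta_j=Q_{p-1}\eta_{j-1}\in H_{p^j-1}(\Sym_{p^j};\Fp^-).
\]
We check three properties by induction on $j$, writing $r=p^{j-1}$.

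First, $\theta_j$ comes from $\Conf_{pr}(\R^3)/\Sym_{pr}$. Indeed, $e_{2(p-1)}$ comes from $\Conf_p(\R^3)/(\Z/p)$ by (C1). Replacing each of $p$ points by a small configuration of $r$ points gives a map
\[
\Conf_p(\R^3)\times\Conf_r(\R^3)^p\to\Conf_{pr}(\R^3),
\]
which is equivariant for the wreath product and realizes the construction of $\theta_j$.

Second, the Euler class of $W_{pr}$ is nonzero on $\eta_j$. On the wreath product $W_{pr}=W_p\oplus W_r^{\oplus p}$, and the Euler class of the second summand is the Steenrod external power of $e(W_r)$. Hence
\[
\langle e(W_{pr}),\eta_j\rangle=\pm\langle e(W_p),e_{p-1}\rangle\,\langle e(W_r),\eta_{j-1}\rangle^p.
\]
The first factor is nonzero because $\Z/p$ acts freely on $S(W_p)$.

Third, the diagonal, with $\Fp=\Fp^-\otimes\Fp^-$, sends $\theta_j$ to $\eta_j\otimes\eta_j$. By the induction hypothesis and the Cartan formula, the image of $\theta_j$ is
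\[
\sum_{s=0}^{p-1}Q_{2s}\eta_{j-1}\otimes Q_{2(p-1-s)}\eta_{j-1}.
\]
Multiplication by a primitive root $\rho$ is an odd permutation of $\Z/p$. Applied to $p$ blocks of odd size $r$, it gives an odd element of $\Sym_{pr}$ normalizing the wreath product. Conjugation by this element shows that $Q_{2s}\eta_{j-1}=-\rho^sQ_{2s}\eta_{j-1}$. Only the term with $s=(p-1)/2$ survives, as claimed.

Put $\theta=\theta_k$ and $\eta=\eta_k$. Then $\langle a^2,\theta\rangle=\langle a,\eta\rangle^2\ne0$, which proves the first assertion.

Now view $\theta\times\theta$ and $\eta\times\eta$ as homology classes of $G$. The former comes from $\Conf_n(\R^3)/G$, by placing two configurations in disjoint balls. The latter is zero, because exchanging the two blocks is an odd permutation and $\eta$ has even degree. With \eqref{equation:restriction} we get
\[
\langle z^2,\theta\times\theta\rangle=\langle z,\eta\times\eta\rangle^2=0,\qquad
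\langle\pi,\theta\times\theta\rangle=\langle a^2,\theta\rangle^2\ne0.\qedhere
\]
\end{proof}

\begin{theorem}
\label{theorem:positive}
There is no equivariant map to $S$ from $\Conf_n(\R^d)$ with $d\ge4$, nor from a $(2n-5)$-connected $G$-space.
\end{theorem}

\begin{proof}
In the first case it suffices to take $d=4$. By (C2), a solution of \eqref{equation:root} comes from the cohomology of $G$. Its restriction to $\Conf_n(\R^3)$ contradicts Lemma~\ref{lemma:no-root}.

A $(4m-1)$-connected $G$-space receives an equivariant map from $X=G^{*(4m+1)}$. The map $H^i(G)\to H^i_G(X)$ is bijective for $i<4m$ and injective for $i=4m$, with any coefficients. So a solution of \eqref{equation:root} on $X$ would give $z^2=\pi$ in the cohomology of $G$ itself. This again contradicts the lemma.
\end{proof}

\section{Counterexamples and the three-dimensional case}
\label{section:three}

\subsection{From a square root to a map}

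In this subsection spectra carry an action of $G$ and are localized at $p$. An equivariant map counts as an equivalence if it is one after forgetting the action. In other words, we work fiberwise over $BG$, which is enough to study maps from free complexes.

Call $z\in H^{2m}_G(X;R^-)$ \emph{stably spherical} if it is the pullback of the desuspended Thom class under a stable map $X_+\to\Sigma^{-1}S^{W_n}$. These classes form an $R$-submodule.

\begin{lemma}
\label{lemma:converse}
Let $X$ be a finite free $G$-complex of dimension at most $4m+2$. Suppose that $z^2=\pi$ in $H_G^{4m}(X;R)$ for a stably spherical $z$. Then there is an equivariant map $X\to S$.
\end{lemma}

\begin{proof}
\emph{Step 1: a stable map.} The cofiber sequence $S_+\to S^0\to S^{W_n}$ gives a fiber sequence of spectra
\[
\Sigma^{-1}S^{W_n}\longrightarrow E=\Sigma^\infty S_+\overset{\epsilon}{\longrightarrow}\mathbb S.
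\]
The class $\zeta$ restricts to $\pm2$ times the Thom class on the first term. This can be checked after forgetting the action, where it says that $\chi(S^{2m})=2$.

The sphere $S$ contains an orbit $O=G/(\Sym_q\times\Sym_q)$ of size $\binom{2q}{q}\equiv2\pmod p$. The transfer $\mathbb S\to\Sigma^\infty O_+\to E$, followed by $\epsilon$, is therefore an equivalence. So $\epsilon$ has a section $\sigma'$. The antipodal map $\alpha$ of $S$ is equivariant and satisfies $\alpha^*\zeta=-\zeta$. Hence $\sigma=(\sigma'+\alpha\sigma')/2$ is a section with $\sigma^*\zeta=0$.

Compose $\sigma$ with the projection $X_+\to\mathbb S$ and add $\pm\frac12$ times the stable map representing $z$. We obtain a stable map $s:X_+\to E$ over $\mathbb S$ with $s^*\zeta=z$.

\emph{Step 2: a map to the localized sphere.} Let $Y$ be the homotopy fiber of $\Omega^\infty E\to\Omega^\infty\mathbb S$ over $1$. There is a natural equivariant map $S\to Y$, and $\zeta$ extends to $Y$ by means of the evaluation $\Sigma^\infty Y_+\to E$. The map $s$ gives an equivariant map $X\to Y$ that pulls $\zeta$ back to $z$.

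Represent $\zeta^2-\pi$ by an invariant map $EG\times Y\to K(R,4m)$, and let $Y'$ be its homotopy fiber. The class vanishes on $S$ and on $X$, so both $EG\times S$ and $X$ lift equivariantly to $Y'$. Since $Y'$ is $p$-local, up to equivalence we have equivariant maps $S_{(p)}\to Y'\to Y$. We regard them as inclusions and claim that
\begin{equation}
\label{equation:connected}
\pi_i(Y',S_{(p)})=0\qquad\text{for } i\le4m+2.
\end{equation}

To prove this, forget the action. Then $Y$ is the localization of $\Omega^\infty\Sigma^\infty S^{2m}$. Below degree $6m$ its homology is free over $R$ on $1$, the fundamental class $\iota$, and its Pontryagin square $\iota^2$. This follows from the Snaith splitting \cite{snaith}, since $p$ is odd. Also $\langle\zeta^2,\iota^2\rangle=2\langle\zeta,\iota\rangle^2$ is a unit.

We have $m\ge2$, so $6m\ge4m+4$. The space $K(R,4m)$ has no homology in degrees $4m+1$, $4m+2$, $4m+3$. It follows that $Y/S_{(p)}\to K(R,4m)$ is an isomorphism on homology through degree $4m+3$, and hence on homotopy through degree $4m+2$. By the Blakers--Massey theorem, $\pi_i(Y,S_{(p)})=\pi_i(Y/S_{(p)})$ for $i\le6m-2$. Therefore
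\[
\pi_i(Y,S_{(p)})\longrightarrow\pi_i(Y,Y')=\pi_i(K(R,4m))
\]
is bijective for $i\le4m+2$ and surjective for all $i$. The exact sequence of the triple gives \eqref{equation:connected}. Since $X$ is free and has dimension at most $4m+2$, its map to $Y'$ can be deformed equivariantly into $S_{(p)}$.

\emph{Step 3: the other primes.} By Example~\ref{example:sym} and Lemma~\ref{lemma:divisible}, for each prime $\ell\ne p$ there is an equivariant self-map of $S$ of degree divisible by $\ell$. Arrange these maps in a sequence in which each occurs infinitely often, and let $L$ be the mapping telescope. It is simply connected and has $p$-local reduced homology, so $L\to L_{(p)}$ is an equivalence.

Thus the composition $X\to S_{(p)}\to L_{(p)}$ lifts to an equivariant map $X\to L$. Its image is compact and lies in a finite part of the telescope. That part retracts equivariantly onto a copy of $S$.
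\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:threshold}]
The first assertion is in Theorem~\ref{theorem:positive}. If $\dim X\le4m-1$, then $H_G^{4m}(X;R)=0$, and Lemma~\ref{lemma:converse} applies with $z=0$.
\end{proof}

\subsection{A quadratic form from pairs of points}

The finite model of $\Conf_n(\R^3)$ has dimension $2n-2=4m+2$, so Lemma~\ref{lemma:converse} applies to it. By Lemma~\ref{lemma:no-root}, we must look for a square root among classes that do not come from the group. We first build such classes for $q$ points.

Define $\varphi:\R^3\setminus\{0\}\to\R^2\cup\{\infty\}$ by
\[
\varphi(w_1,w_2,w_3)=\left(\frac{w_1}{w_3}+\frac{w_2}{|w_3|},\ \frac{w_1}{w_3}-\frac{w_2}{|w_3|}\right),
\]
with $\varphi=\infty$ when $w_3=0$. This map is continuous and depends only on the direction of $w$. Replacing $w$ by $-w$ exchanges its two coordinates. On the unit sphere it has degree $\pm2$, since its zeros are the two poles and they have the same local degree.

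For $0\le j\le k$, let $\Pi_j$ be the set of pairs $(A,M)$, where $A\subseteq\{1,\dots,q\}$ has $p^j$ elements and $M$ is a perfect matching of the complement of $A$. For such a pair, the coordinate projections, followed by centering on $A$, identify
\begin{equation}
\label{equation:splitting}
W_q=W_A\oplus\bigoplus_{\{u,v\}\in M}\R^{\{u,v\}}.
\end{equation}
Define an equivariant map $f_j:\Conf_q(\R^3)\times\Pi_j\to S^{W_q}$ as follows. Its $W_A$-component is zero, and its coordinates $(u,v)$ are $\varphi(x_v-x_u)$. If one of these is infinite, the value is the point at infinity. Pull back the Thom class by $f_j$ and take the transfer along $\Pi_j$. This gives
\[
b_j\in H^m_{\Sym_q}(\Conf_q(\R^3);R^-),\qquad b_k=a.
\]

Note that $pa=0$. Indeed, $W_q$ has a nonzero vector fixed by $\Sym_{q/p}\times\Sym_{q-q/p}$, and the index of this subgroup is divisible by $p$ exactly once.

\begin{lemma}
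\label{lemma:form}
We have $b_ib_j=0$ for $i\ne j$, and $b_j^2=\beta_ja^2$, where $\beta_j=(-4)^{(q-p^j)/2}$.
\end{lemma}

\begin{proof}
The product $b_ib_j$ is a sum over the orbits in $\Pi_i\times\Pi_j$. Take a representative $((A,M),(A',M'))$ with stabilizer $H$. Its term is the transfer from $H$ of
\[
e(W_A)\,\omega_M\;e(W_{A'})\,\omega_{M'}.
\]
Here $\omega_M$ is the pullback of the Thom class of the second summand in \eqref{equation:splitting}.

The graph $M\cup M'$ consists of paths and cycles. We count a doubled edge as a cycle and an isolated vertex as a path. Let $C$ be the set of vertices on cycles. If $C$ is nonempty, then $\omega_M\omega_{M'}$ has a factor of degree $2|C|$ pulled back from the quotient of $\Conf_{|C|}(\R^3)$ by a group of permutations. That quotient has the homotopy type of a complex of dimension $2|C|-2$, so the term vanishes. The term also vanishes if $H$ is not transitive on $A$ or on $A'$, since the corresponding Euler class is then zero.

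In the remaining case all components are paths, with ends in $A\cup A'$. If one path joined two distinct points of $A$, transitivity would split all of $A$ into such pairs. This is impossible because $|A|$ is odd. The same holds for $A'$. So every path runs from $A$ to $A'$, and all paths have the same length. This forces $i=j$ and leaves exactly one orbit.

Put $r=p^j$, $l=q/r$, and $t=(q-r)/2$. Label the vertices of path number $s$ by $(s,1),\dots,(s,l)$, starting in $A$. The group $H=\Sym_r$ permutes the paths. The cyclic shift $(s,h)\mapsto(s,h-1)$ takes $(A,M)$ to $(A',M')$. It is even, since $l$ is odd, so no sign arises from comparing the two splittings \eqref{equation:splitting}.

Write $\R^3=\C\times\R$, with the last axis vertical. Let $Z$ be the set of configurations in which each $x_{s,h+1}$ lies directly above $x_{s,h}$, co-oriented by the complex horizontal differences. The class $\omega_M\omega_{M'}$ is obtained by taking the $2t$ directions of the vectors $x_{s,h+1}-x_{s,h}$ and applying the smash product of $2t$ copies of $\varphi$. This smash product is $H$-equivariant and has degree $4^t$. Hence $\omega_M\omega_{M'}=4^t[Z]$, where brackets denote the dual class.

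Next, $e(W_A)e(W_{A'})=(-1)^{(r-1)/2}e(W_r\otimes\C)$. The horizontal coordinates of the points $x_{s,1}$, taken up to translation, form a transversal section of $W_r\otimes\C$ over $Z$. Its zero set $Z'$ consists of the configurations on one vertical line in which every path goes upward. Thus
\[
b_j^2=(-1)^{(r-1)/2}\,4^t\,\tr_H^{\Sym_q}[Z'].
\]

Let $Z_0$ be the set of all configurations on a vertical line. It is the zero set of a transversal section of $W_q\otimes\C$, so $[Z_0]=(-1)^{(q-1)/2}a^2$. Both $Z'$ and $Z_0$ have the complex co-orientation. The map $Z'/H\to Z_0/\Sym_q$ is a covering, and its number of sheets is
\[
\frac{q!}{(l!)^r\,r!}=\prod_{s=1}^r\binom{sl-1}{l-1}\equiv1\pmod p
\]
by the Lucas theorem. Since $pa=0$, we conclude that $b_j^2=(-4)^ta^2$.
\end{proof}

\subsection{The Legendre symbol}

By the supplementary laws of quadratic reciprocity, $2(-1)^{(p-1)/2}$ is a square modulo $p$ exactly when $p\equiv1,3\pmod8$. For $k=1$ this number is congruent to $2\beta_0$.

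\begin{theorem}
\label{theorem:three}
An equivariant map $\Conf_n(\R^3)\to S$ exists if and only if $k\ge2$ or $p\equiv1,3\pmod8$.
\end{theorem}

\begin{proof}
\emph{Existence.} Using the projection $\Conf_n(\R^3)\to\Conf_q(\R^3)^2$, put
\[
z_j=\tr_{\Sym_q\times\Sym_q}^G(a\times b_j)\in H_G^{2m}(\Conf_n(\R^3);R^-),\qquad 0\le j<k.
\]
These classes are stably spherical. To see this, let $\Pi$ be the $G$-set of triples $(B,A,M)$, where $B$ is a $q$-element subset of $\{1,\dots,n\}$ and $(A,M)$ is a pair as in $\Pi_j$ on the complement $B^c$. We have $W_n=\R\oplus W_B\oplus W_{B^c}$, with the line spanned by the difference of the indicator vectors of $B$ and $B^c$. Take the suspension coordinate in $\R$, zero in $W_B$, and $f_j$ in $W_{B^c}$. This defines a pointed equivariant map
\[
\Sigma(\Conf_n(\R^3)\times\Pi)_+\to S^{W_n}.
\]
Its composition with the stable transfer along $\Pi$ represents $\pm z_j$.

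Expand $z_iz_j$ over the orbits of pairs $(B,B')$ of $q$-element subsets. If $B'$ is neither $B$ nor $B^c$, the stabilizer is not transitive on $B$, and the term contains the factor $e(W_B)=0$. If $B'=B^c$, the term is $\pm\tr(ab_j\times b_ia)$, which is zero by Lemma~\ref{lemma:form} because $a=b_k$. Hence $z_iz_j=\tr(a^2\times b_ib_j)$.

By Lemma~\ref{lemma:form} and \eqref{equation:restriction}, we have $z_iz_j=0$ for $i\ne j$, and
\[
z_j^2=\beta_j\binom{2q}{q}\pi=2\beta_j\pi.
\]
The last equality uses $p\pi=0$, which follows from \eqref{equation:restriction} and $pa=0$ by transfer.

If $k\ge2$, the congruence $2\beta_0\lambda^2+2\beta_1\mu^2\equiv1\pmod p$ has a solution, because a nondegenerate binary form over $\Fp$ represents every nonzero element. Take $z=\lambda z_0+\mu z_1$. If $k=1$ and $p\equiv1,3\pmod8$, solve $2\beta_0\lambda^2\equiv1\pmod p$ and take $z=\lambda z_0$. In both cases $z^2=\pi$, and Lemma~\ref{lemma:converse} gives the map.

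\emph{Nonexistence.} Let $k=1$, and suppose that $z$ solves \eqref{equation:root} on $\Conf_n(\R^3)$. Restrict $z$ to $\Conf_p(\R^3)\times\Conf_p(\R^3)$, embedded by placing the two configurations in disjoint balls. By (C3) and the K\"unneth formula, the restriction lies in $U\otimes U$, where
\[
U=H^{p-1}_{\Sym_p}(\Conf_p(\R^3);\Fp^-)
\]
has dimension $2$. The classes $a$ and $b_0$ have zero product and nonzero squares by Lemmas~\ref{lemma:no-root} and \ref{lemma:form}. So they form a basis of $U$.

The two balls can be moved so that they exchange places, and the corresponding relabeling of the points is an odd permutation. Hence the restriction of $z$ is antisymmetric, and it equals
\[
\lambda\,(a\otimes b_0-b_0\otimes a)
\]
for some $\lambda\in\Fp$. Its square is $2\beta_0\lambda^2\,a^2\otimes a^2$, while $\pi$ restricts to $a^2\otimes a^2\ne0$. Therefore $2\beta_0\lambda^2=1$, and $p\equiv1,3\pmod8$.
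\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:reduction}, we must decide when there is no equivariant map $\Conf_n(\R^d)\to S(W_n)$. If $n$ is a prime power, there is none already for $d=2$, see \cite{ahk,bz}. If $n$ is neither a prime power nor twice a prime power, a map exists by \cite{avku}, or by Theorem~\ref{theorem:criterion} and Example~\ref{example:sym}.

Let $n=2p^k$ with $p$ odd and $k\ge1$. For $d=2$ a map exists by Theorem~\ref{theorem:threshold}, since $n-1\le2n-5$. The case $d=3$ is Theorem~\ref{theorem:three}, and the case $d\ge4$ is Theorem~\ref{theorem:positive}.
\end{proof}

\subsection{Some remarks and consequences}

Fair partition problems with $r$ test functions lead to equivariant maps $\Conf_n(\R^d)\to S(W_n^{\oplus r})$. For $r\ge d$ the coordinates of the points give such a map. For $r<d$ and $n$ a prime power there is none \cite{ahk,bz}. For $r\ge2$ and all other $n$ there is one \cite{aks}. Our results settle $r=1$, so the existence of these maps is now decided for all $n$, $d$, and $r$.

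For $n=2p^k$ with $p$ odd, every Sylow subgroup of $\Sym_n$ fixes a point of $S(W_n)$. Thus the positive results in Theorems~\ref{theorem:positive} and \ref{theorem:three} cannot be obtained by forgetting all symmetries outside one Sylow subgroup. \"Ozaydin's reduction to Sylow subgroups \cite{oz} predicts the correct answer for this sphere through dimension $2n-5$ and first fails in dimension $2n-4$.

The positive part of Theorem~\ref{theorem:main} applies, in particular, when each player rates the pieces by her own continuous function of a convex body, for example by an absolutely continuous signed measure. Our counterexamples, like those of \cite{ak,avku}, use preferences that depend on the whole partition. We do not decide whether counterexamples exist when all preferences come from measures.

\begin{thebibliography}{99}

\bibitem{ahjm} J.~F. Adams, J.-P. Haeberly, S.~Jackowski, and J.~P. May. A generalization of the Segal conjecture. \emph{Topology}, 27:7--21, 1988.

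\bibitem{ak} S.~Avvakumov and R.~Karasev. Envy-free division using mapping degree. \emph{Mathematika}, 67(1):36--53, 2021. arXiv:1907.11183.

\bibitem{aks} S.~Avvakumov, R.~Karasev, and A.~Skopenkov. Stronger counterexamples to the topological Tverberg conjecture. \emph{Combinatorica}, 43, 2023. arXiv:1908.08731.

\bibitem{avku} S.~Avvakumov and S.~Kudrya. Vanishing of all equivariant obstructions and the mapping degree. arXiv:1910.12628.

\bibitem{bartsch} T.~Bartsch. On the existence of Borsuk--Ulam theorems. \emph{Topology}, 31:533--543, 1992.

\bibitem{bz} P.~V.~M. Blagojevi\'c and G.~M. Ziegler. Convex equipartitions via equivariant obstruction theory. \emph{Israel Journal of Mathematics}, 200(1):49--77, 2014.

\bibitem{carlsson} G.~Carlsson. Equivariant stable homotopy and Segal's Burnside ring conjecture. \emph{Annals of Mathematics}, 120:189--224, 1984.

\bibitem{cohen} F.~R. Cohen. The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$. In \emph{The Homology of Iterated Loop Spaces}, Lecture Notes in Mathematics 533. Springer, 1976.

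\bibitem{crabb} M.~C. Crabb. Multivalued sections and self-maps of sphere bundles. arXiv:2208.09637.

\bibitem{gale} D.~Gale. Equilibrium in a discrete exchange economy with money. \emph{International Journal of Game Theory}, 13(1):61--64, 1984.

\bibitem{ahk} R.~Karasev, A.~Hubard, and B.~Aronov. Convex equipartitions: the spicy chicken theorem. \emph{Geometriae Dedicata}, 170(1):263--279, 2014.

\bibitem{mp} A.~Meyerhoff and T.~Petrie. Quasi-equivalence of $G$ modules. \emph{Topology}, 15:69--75, 1976.

\bibitem{oz} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, University of Wisconsin--Madison, 1987.

\bibitem{snaith} V.~P. Snaith. A stable decomposition of $\Omega^nS^nX$. \emph{Journal of the London Mathematical Society (2)}, 7:577--583, 1974.

\bibitem{sy} P.~Sober\'on and C.~Yu. High-dimensional envy-free partitions. arXiv:2311.09905.

\end{thebibliography}

\end{document}
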